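\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{A short computation of the second non-HKT-ness degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi and Weber showed that the second non-HKT-ness degree of a compact $SL(2,\mathbb H)$-manifold is $0$ if the manifold is HKT and $2$ otherwise. We replace their argument by one integration by parts and a dimension count. As in their proof, the metric itself is supplied by the existence theorem of Grantcharov--Lejmi--Verbitsky, which we quote and do not reprove.
\end{abstract}

\maketitle

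\section{Introduction}

Three complex structures $I,J,K$ with $IJ=-JI=K$ make a manifold $M$ of real dimension $4n$ \textsl{hypercomplex}. Exactly one torsion-free connection, the Obata connection, makes them parallel. One speaks of an \textsl{$SL(n,\mathbb H)$-manifold} when its holonomy is contained in $SL(n,\mathbb H)$. All our manifolds are connected.

A Riemannian metric $g$ for which $I,J,K$ are orthogonal is called \textsl{quaternionic Hermitian}. It is encoded by the form $\Omega=g(J\cdot,\cdot)+\sqrt{-1}\,g(K\cdot,\cdot)$, of type $(2,0)$ for $I$, and it is \textsl{HKT} when $\del\Omega=0$. Buchdahl~\cite{Bu} and Lamari~\cite{La} gave direct proofs that compact complex surfaces with even first Betti number are K\"ahler. The quaternionic analog is due to G.~Grantcharov, M.~Lejmi and M.~Verbitsky.

\begin{theorem}\cite[Theorem 1.17]{GLV}\label{GLV}
A compact $SL(2,\mathbb H)$-manifold whose Hodge number $h^{0,1}$ with respect to $I$ is even admits an HKT metric.
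\end{theorem}

K\"ahler surfaces can also be recognised by the size of their Bott--Chern cohomology, see Teleman~\cite{Te} and Angella--Dloussky--Tomassini~\cite{ADT}. M.~Lejmi and P.~Weber introduced the corresponding quaternionic invariant $\Delta^2$, recalled in Section~\ref{groups}, and proved the following criterion (see also the survey~\cite{LW2}).

\begin{theorem}\cite{LW}\label{main}
Let $M$ be a compact $SL(2,\mathbb H)$-manifold. Then $\Delta^2$ equals $0$ or $2$, and it equals $0$ exactly when $M$ admits an HKT metric.
\end{theorem}

The proof in~\cite{LW} is a reduction to Theorem~\ref{GLV}. It first establishes the degeneration of a spectral sequence, through a Hodge star operator, a self-dual splitting of cohomology and a pure-and-full theorem. It then uses Varouchas' exact sequences, quaternionic Gauduchon metrics, the vanishing of $\Delta^1$ and $\Delta^3$, and the $\del\del_J$-Lemma for HKT metrics.

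Our proof needs none of these steps. Let $r$ be the dimension of the kernel of $H^{2,0}_{BC}\to H^{2,0}_{AE}$. An integration by parts shows that $r\leqslant1$, with $r=0$ in the HKT case. Linear algebra then gives $h^{0,1}\equiv r\pmod 2$ and
$$h^{2,0}_{BC}-r\ \leqslant\ \dim E_2^{2,0}\ \leqslant\ h^{2,0}_{\del}\ \leqslant\ h^{2,0}_{BC}-\frac r2 .$$
There is only one integer between the two ends, and $\Delta^2=2r$ follows. The degeneration becomes a consequence of the computation instead of a prerequisite.

The simplification has a definite limit. It covers the dichotomy, the implication from HKT to $\Delta^2=0$, and the implication from $\Delta^2=0$ to the evenness of $h^{0,1}$. These are proved from standard elliptic theory. The last step, from evenness to a metric, is Theorem~\ref{GLV}. This is a substantial input, shared with~\cite{LW}, and we have no simpler proof of it (see Remark~\ref{limit}).

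The ingredients have known sources. The bound $r\leqslant 1$ adapts a standard argument on complex surfaces, see \cite{Te,ATV} and \cite[Theorem 2.3]{OVV}. Its quaternionic form for $\del$-exact forms, and the sequence~\eqref{ses} below, go back to~\cite[Section 6]{GLV}. The quaternionic structure on $H^{1,0}_{AE}$ is also used in~\cite{LW}. The last inequality in the chain is the Fr\"olicher-type inequality of Angella--Tomassini~\cite{AT}, with one defect term retained. Our contribution is the observation that this term and the elementary lower bound already determine $\dim E_2^{2,0}$.

Section~\ref{groups} fixes the notation and Section~\ref{SL} contains the analysis. Theorem~\ref{main} is proved in Section~\ref{degree}. Section~\ref{further}, which is not needed for that proof, recovers the two other principal results of~\cite{LW}.

\section{Quaternionic cohomology groups}\label{groups}

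Let $\Lambda^{p,0}$ denote the smooth $(p,0)$-forms with respect to $I$ on a compact hypercomplex manifold. The structure $J$ acts on forms by $(J\varphi)(X_1,\dots,X_p)=\varphi(J^{-1}X_1,\dots,J^{-1}X_p)$. The map
$$\sigma:\Lambda^{p,0}\longrightarrow\Lambda^{p,0},\qquad \sigma\varphi=J\overline\varphi,$$
is antilinear, respects wedge products and satisfies $\sigma^2=(-1)^p$. The operator $\del_J=J^{-1}\overline\del J=\sigma^{-1}\del\sigma$ is an antiderivation of square zero, and it anticommutes with $\del$ by~\cite{Ve}. Consequently
\begin{equation}\label{sigma}
\del\sigma=\sigma\del_J,\qquad \del_J\sigma=-\sigma\del,\qquad \del\del_J\sigma=\sigma\del\del_J.
\end{equation}
Taking kernels and images inside $\Lambda^{p,0}$, one sets
$$H^{p,0}_\del=\frac{\Ker\del}{\Ima\del},\qquad H^{p,0}_{\del_J}=\frac{\Ker\del_J}{\Ima\del_J},$$
$$H^{p,0}_{BC}=\frac{\Ker\del\cap\Ker\del_J}{\Ima\del\del_J},\qquad H^{p,0}_{AE}=\frac{\Ker\del\del_J}{\Ima\del+\Ima\del_J}.$$
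Their complex dimensions are written $h^{p,0}_\del$, and so on. The map $\sigma$ and complex conjugation give $h^{p,0}_{\del_J}=h^{p,0}_\del=h^{0,p}<\infty$. Let $E_2^{p,0}$ be the cohomology of the complex $(H^{\bullet,0}_\del,\del_J)$. The \textsl{second non-HKT-ness degree} is
$$\Delta^2=h^{2,0}_{BC}+h^{2,0}_{AE}-2\dim E_2^{2,0}.$$
We will compute it in terms of
$$R=\Ker\bigl(H^{2,0}_{BC}\longrightarrow H^{2,0}_{AE}\bigr),\qquad r=\dim R.$$
A class in $R$ is represented by a form $\del\alpha+\del_J\beta$ that is killed by both $\del$ and $\del_J$.

\section{$SL(2,\mathbb H)$-manifolds}\label{SL}

From now on $M$ is a compact $SL(2,\mathbb H)$-manifold and $\Omega$ is the form of an arbitrary quaternionic Hermitian metric. At each point, a quaternionic orthonormal frame gives a basis $e_1,\ e_2=\sigma e_1,\ e_3,\ e_4=\sigma e_3$ of $(1,0)$-covectors with $\Omega=e_{12}+e_{34}$, where $e_{ij}=e_i\wedge e_j$. The map $\sigma$ fixes $e_{12}$ and $e_{34}$, exchanges $e_{13}$ with $e_{24}$, and exchanges $e_{14}$ with $-e_{23}$. For $\varphi=\sum_{i<j}\varphi_{ij}e_{ij}$, the equation $\varphi\wedge\Omega=0$ means $\varphi_{34}=-\varphi_{12}$. Hence
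\begin{equation}\label{HR}
\varphi\wedge\Omega=0\quad\Longrightarrow\quad \varphi\wedge\sigma\varphi=-\frac12\sum_{i<j}|\varphi_{ij}|^2\;\Omega^2 .
\end{equation}

The holonomy assumption provides a nonzero parallel $(4,0)$-form $\Phi$, which is closed because the connection has no torsion. After multiplying it by a constant, we have $\sigma\Phi=\Phi$, and $\Omega^2$ is a positive multiple of $\Phi$. For $\psi\in\Lambda^{4,0}$ we abbreviate
$$\int\psi:=\int_M\psi\wedge\overline\Phi .$$
This integral vanishes on $\Ima\del$ by Stokes' theorem. Since $\int\sigma\psi=\overline{\int\psi}$, it vanishes on $\Ima\del_J$ as well. So we may integrate by parts with either operator.

The first lemma is the usual duality~\cite[Section 5]{GLV}, in the only degree where we need it.

\begin{lemma}\label{duality}
The dimensions $h^{2,0}_{BC}$ and $h^{2,0}_{AE}$ are finite and equal.
\end{lemma}

\begin{proof}
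Consider $P=\del\del_J$ on $\Lambda^{0,0}$ and $Q=(\del,\del_J)$ on $\Lambda^{2,0}$. If $a$ is the $(1,0)$-part of a nonzero real covector, then $a$ and $\sigma a$ are linearly independent. A $2$-form whose products with both vanish is therefore a multiple of $a\wedge\sigma a$. Thus the symbols of $P$ and $Q$ form an exact sequence, and $PP^*+(Q^*Q)^2$ is elliptic. By Hodge theory, its finite-dimensional kernel is isomorphic both to $\Ker Q/\Ima P=H^{2,0}_{BC}$ and to $\Ker P^*/\Ima Q^*$.

For the pairing $\int\varphi\wedge\psi$, the transposes of $P$ and $Q$ are, up to sign, $\del\del_J$ on $\Lambda^{2,0}$ and $(\alpha,\beta)\mapsto\del\alpha+\del_J\beta$ on $\Lambda^{1,0}\oplus\Lambda^{1,0}$. As the wedge pairing is pointwise nondegenerate, $\Ker P^*/\Ima Q^*$ is antilinearly isomorphic to $H^{2,0}_{AE}$.
\end{proof}

\begin{lemma}\label{index}
We have $r\leqslant1$. If $\del\del_J\Omega=0$, then the functional $[\varphi]\mapsto\int\varphi\wedge\Omega$ is injective on $R$. If $M$ is HKT, then $r=0$.
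\end{lemma}

\begin{proof}
Define $L:\Lambda^{0,0}\to\Lambda^{4,0}$ by $Lf=\del\del_Jf\wedge\Omega$. The scalar operator $f\mapsto Lf/\Omega^2$ kills constants and is real by~\eqref{sigma}. Up to a constant factor it has the principal symbol of the Laplacian, because $a\wedge\sigma a\wedge\Omega=\frac12\sum|a_i|^2\,\Omega^2$ for $a=\sum a_ie_i$. Its index is therefore zero, and its kernel is $\mathbb C$ by the strong maximum principle. So $\Lambda^{4,0}/\Ima L$ is one-dimensional.

We claim that the map
$$R\longrightarrow\Lambda^{4,0}/\Ima L,\qquad[\varphi]\longmapsto[\varphi\wedge\Omega],$$
is injective. After subtracting some $\del\del_Jf$, a class in its kernel has a representative $\varphi=\del\alpha+\del_J\beta$ with $\varphi\wedge\Omega=0$. Both differentials kill $\varphi$, hence also $\sigma\varphi$. Therefore
$$\int\varphi\wedge\sigma\varphi=\int\del(\alpha\wedge\sigma\varphi)+\int\del_J(\beta\wedge\sigma\varphi)=0,$$
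and $\varphi=0$ by~\eqref{HR}. This proves the claim and the bound $r\leqslant 1$.

If $\del\del_J\Omega=0$, then $\int Lf=\int f\,\del\del_J\Omega=0$ for all $f$. Integration then identifies $\Lambda^{4,0}/\Ima L$ with $\mathbb C$, which gives the second assertion. If $\Omega$ is HKT, then $\del\Omega=0$ and $\del_J\Omega=-\sigma\del\Omega=0$. In this case $\int(\del\alpha+\del_J\beta)\wedge\Omega=0$, so the injective functional is zero and $R=0$.
\end{proof}

\section{The second non-HKT-ness degree}\label{degree}

On a compact complex surface, the second non-K\"ahler-ness degree is $0$ or $2$ according as $b_1$ is even or odd~\cite{Te,ATV}. Here the role of $b_1$ is played by $h^{0,1}$.

\begin{theorem}\label{formula}
On a compact $SL(2,\mathbb H)$-manifold,
$$\dim E_2^{2,0}=h^{2,0}_\del=h^{2,0}_{BC}-r,\qquad \Delta^2=2r,\qquad h^{0,1}\equiv r\pmod 2 .$$
\end{theorem}

\begin{proof}
\textsl{Step 1: the classes in $R$ are both $\del$-exact and $\del_J$-exact.}
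Let $D$ and $B$ be the kernels of the natural maps from $H^{2,0}_{BC}$ to $H^{2,0}_\del$ and to $H^{2,0}_{\del_J}$. If $\del\alpha+\del_J\beta$ is killed by both differentials, then so is each summand. Hence $R=D+B$. The spaces $D$ and $B$ are exchanged by $\sigma$, so they have the same dimension. Since $r\leqslant1$, we get $D=B=R$.

\smallskip
\textsl{Step 2: the dimension count.}
Write $h=h^{2,0}_{BC}=h^{2,0}_{AE}$, using Lemma~\ref{duality}. The maps $[\varphi]\mapsto([\varphi],[\varphi])$ and $([\varphi],[\psi])\mapsto[\varphi-\psi]$ form a sequence
$$H^{2,0}_{BC}\longrightarrow H^{2,0}_\del\oplus H^{2,0}_{\del_J}\longrightarrow H^{2,0}_{AE}$$
which is exact in the middle. Indeed, if $\del\varphi=\del_J\psi=0$ and $\varphi-\psi=\del\alpha+\del_J\beta$, then the form $\varphi-\del\alpha=\psi+\del_J\beta$ is killed by both differentials and represents both classes. The first map vanishes on $R$ by Step~1, so $2h^{2,0}_\del\leqslant(h-r)+h$.

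On the other hand, a form which is trivial in $E_2^{2,0}$ lies in $\Ima\del+\Ima\del_J$. So the kernel of the natural map $H^{2,0}_{BC}\to E_2^{2,0}$ is contained in $R$. As $E_2^{2,0}$ is a subquotient of $H^{2,0}_\del$, we obtain
$$h-r\leqslant\dim E_2^{2,0}\leqslant h^{2,0}_\del\leqslant h-\frac r2 .$$
Since $r\leqslant1$, the two integers in the middle equal $h-r$. Thus $\Delta^2=2r$.

\smallskip
\textsl{Step 3: parity.}
The sequence
\begin{equation}\label{ses}
0\longrightarrow H^{1,0}_\del\longrightarrow H^{1,0}_{AE}\overset{\del}{\longrightarrow}D\longrightarrow0
\end{equation}
is exact. On the right, this is the definition of $D$. In the middle, $\del\alpha=\del\del_Jf$ means that the representative $\alpha-\del_Jf$ is $\del$-closed. On the left, if $\del u+\del_Jv$ is $\del$-closed, then $Lv=0$, so $v$ is constant and the form equals $\del u$.

Hence $h^{1,0}_{AE}=h^{0,1}+r$. This number is even, because $\sigma$ induces an antilinear map of square $-1$ on $H^{1,0}_{AE}$.
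\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{index} and Theorem~\ref{formula}, $\Delta^2=2r$ lies in $\{0,2\}$ and vanishes when $M$ is HKT. If $\Delta^2=0$, then $h^{0,1}$ is even by Theorem~\ref{formula}, and Theorem~\ref{GLV} provides an HKT metric.
\end{proof}

\section{Fr\"olicher degeneracy and strongly Gauduchon metrics}\label{further}

Neither of the two corollaries below uses Theorem~\ref{GLV}. The first says that the quaternionic Fr\"olicher spectral sequence degenerates at its first page.

\begin{corollary}\cite{LW}
On a compact $SL(2,\mathbb H)$-manifold, all the maps $\del_J:H^{p,0}_\del\to H^{p+1,0}_\del$ are zero.
\end{corollary}

\begin{proof}
For $p=1,2$ this is the equality $\dim E_2^{2,0}=h^{2,0}_\del$. For $p=0$, the $\del$-closed functions are constant. For $p=3$, note that $f\mapsto\del\del_J(f\Omega)$ is the transpose of the elliptic operator $L$, whose kernel is $\mathbb C$. Its image therefore consists of all $(4,0)$-forms with zero integral. In particular, $\del_J$-exact $(4,0)$-forms are $\del$-exact.
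\end{proof}

In real dimension $8$, a metric is \textsl{quaternionic Gauduchon} if $\del\del_J\Omega=0$, and \textsl{quaternionic strongly Gauduchon} if $\del\Omega\in\Ima\del_J$. Metrics of the first kind exist on every compact $SL(2,\mathbb H)$-manifold~\cite[Section 4]{GLV}.

\begin{corollary}\label{sG}
A compact $SL(2,\mathbb H)$-manifold admits a quaternionic strongly Gauduchon metric if and only if $\Delta^2=0$.
\end{corollary}

\begin{proof}
If $r=0$, then $H^{2,0}_{BC}\to H^{2,0}_{AE}$ is bijective by Lemma~\ref{duality}. A quaternionic Gauduchon form can then be written as
\begin{equation}\label{split}
\Omega=\eta+\del\alpha+\del_J\beta,\qquad\del\eta=\del_J\eta=0,
\end{equation}
and $\del\Omega=-\del_J\del\beta$.

Conversely, suppose that $\del\Omega=\del_J\gamma$ and $r=1$. The kernels of the two maps $\del,\del_J:H^{1,0}_{AE}\to R$ are exchanged by $\sigma$. By~\eqref{ses} they have the odd dimension $h^{0,1}$. So they are not $\sigma$-invariant, and hence they are distinct. Choose $\alpha$ with $[\del\alpha]\neq0$ in $R$ and $\del_J\alpha=\del_J\del f$ for some $f$. Replacing $\alpha$ by $\alpha-\del f$, we may assume that $\del_J\alpha=0$. Then
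$$\int\del\alpha\wedge\Omega=\int\alpha\wedge\del_J\gamma=\int\del_J\alpha\wedge\gamma=0.$$
Since $\del\del_J\Omega=0$, this contradicts Lemma~\ref{index}.
\end{proof}

Together with Theorem~\ref{main}, this gives the result of~\cite{LW} that such a metric exists exactly when an HKT metric does.

\begin{remark}\label{limit}
Here is what remains for Theorem~\ref{GLV} to do. When $\Delta^2=0$, equation~\eqref{split} gives $\Omega=\frac12(T+\sigma T)$ with $T=\eta+\del(\alpha+\sigma\beta)$. So we have a $\del$-closed form whose $\sigma$-invariant part is positive, the analog of a taming symplectic form. An HKT form must be $\del$-closed, positive and itself $\sigma$-invariant. The passage from the first condition to the second is not proved in this note.
\end{remark}

\end{document}
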